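\documentclass[pre,aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{A gap in the turbulent fraction on small-world networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order of the transition to turbulence is studied analytically for Chat\'e-Manneville maps of slope 3 on Watts-Strogatz networks of size $N$, mean degree $k$ and rewiring probability $p$. It is proved that every orbit either becomes laminar or returns forever to turbulent fractions above a level independent of $N$, so that the transition cannot be continuous. For $k\geq C\ln N$ this holds whenever the coupling satisfies $\epsilon p>1/2$, and for every $\epsilon\geq1/4$ other than $1/2$ when $p$ is close enough to 1. At fixed $k$ a gap persists above a floor, which is exponentially small in $k$ for $\epsilon p>1/2$ and absent for $p=1$, $\epsilon(1-6/k)>1/2$. The value $\epsilon=1/2$ is a true exception: there, suitable random initial conditions sustain arbitrarily small turbulent fractions for all times. The bound $\epsilon p>1/2$ is therefore sharp at $p=1$. The same construction yields a rigorous example of a discontinuous onset.
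\end{abstract}

\maketitle

\section{Introduction}

In many extended systems turbulence competes with a laminar state that is absorbing. The passage between them is continuous if arbitrarily small amounts of turbulence can be sustained, and discontinuous if the sustainable turbulent fractions are separated from zero by a gap \cite{Chantry}. The coupled maps of Chat\'e and Manneville \cite{CM} are a standard deterministic model for this question, and simulations show that the answer depends on the local dynamics \cite{Bohr} and on the connections. Jumps of the turbulent fraction were found under global coupling, where they were described by an approximate map with fitted parameters \cite{CP}, and on directed random networks \cite{Volchenkov}.

Cosenza and Tucci \cite{CT} simulated the model on small-world networks \cite{WS}. They observed that the transition changes from second to first order at a rewiring probability $p_c$, about $0.55$ for mean degree 10. To our knowledge, the discontinuity has not been proved for any of these topologies, including global coupling. The rigorous theory of coupled maps on large graphs \cite{Tanzi,Maquera,Sclosa} deals mainly with expanding or continuous maps and with their mean-field limits. The Chat\'e-Manneville map is discontinuous and has a continuum of neutral fixed points. Moreover, an approximation with a small additive error cannot distinguish a small turbulent fraction from zero.

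In this article we prove that the gap exists, for all initial conditions and with no closure approximation. Diffusive coupling conserves a weighted mean of the states, so in the long run the turbulent sites can neither raise nor lower that mean. We show that dilute turbulence on a sufficiently rewired network always lowers it.

Section II defines the model and gives the properties of the network that are needed. The gap is proved in Sec. III. In Sec. IV we construct states that remain turbulent forever, and use them to show that the gap closes at one value of the coupling. Section V contains the conclusions.

\section{Coupled maps and mixing on small-world networks}

Take a ring of $N$ sites and an even number $k<N$. Each site sends links to the $k/2$ sites that follow it. Independently and with probability $p$, the far end of each link is moved to a site chosen uniformly among the $N-1$ sites other than the sender. Links are undirected, and repeated links count with their multiplicity. Let $A$ be the adjacency matrix, $k_i\geq k/2$ the degrees, and $P_{ij}=A_{ij}/k_i$. With $0<\epsilon\leq1$ and $a=1-\epsilon$, the system of Ref. \cite{CT} is
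\begin{equation}\label{model}
x_{t+1}=Lf(x_t),\qquad L=a+\epsilon P,\qquad
f(x)=\begin{cases} r\min(x,1-x), & 0\leq x\leq 1,\\ x, & x>1.\end{cases}
\end{equation}
Here $r>2$, the map $f$ acts site by site, and $x_t\in[0,r/2]^N$. Unless stated otherwise $r=3$, as in Ref. \cite{CT}.

A site is turbulent if $x\leq1$ and laminar otherwise, and $F_t$ is the fraction of turbulent sites. We write $\av{\cdot}$ for the average over a window of $T$ consecutive times, and
\[
\Delta^2=\av{F^2}-\av{F}^2,\qquad \Phi=\limsup_{t\to\infty}F_t .
\]
For a vector $z$, the mean $\bar z$, the quadratic norm $\|z\|$ and the variance $\Var z$ refer to the weights $\pi_i=k_i/\sum_jk_j$. The weight of the turbulent sites is $\rho_t$, so that $F_t\leq2\rho_t$.

Put $s(x)=f(x)-x$, which vanishes on laminar sites, and $s_t=s(x_t)$. Since $\overline{Pz}=\bar z$, we have $\bar x_{t+1}-\bar x_t=\bar s_t$. This gives the sum rule
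\begin{equation}\label{sum}
|\av{\bar s}|\leq \frac{r}{2T}.
\end{equation}

We call a network $(\lambda,\eta)$-\emph{mixing} if $\Var(Pz)\leq\lambda^2(\Var z+\eta)$ for all $z\in[0,1]^N$. For $\eta=0$ this says that the nontrivial eigenvalues of $P$ have modulus at most $\lambda$. By the triangle inequality, mixing implies
\begin{equation}\label{mix}
\Var(Lz)\leq\Lambda^2(\Var z+\eta),\qquad \Lambda=1-\epsilon(1-\lambda).
\end{equation}

Below, ``with high probability'' means with probability tending to 1 as $N\to\infty$, and $C$ denotes constants that may change from line to line. We use the matrix Bernstein inequality \cite{Tropp}. If $H_l$ are independent, centered, symmetric $N\times N$ matrices of spectral norm at most $B$, and $\|\sum_l\mathbb{E}H_l^2\|\leq S$, then $\|\sum_lH_l\|\geq u$ has probability at most $2N\exp[-u^2/(2S+2Bu/3)]$.

\medskip\noindent\textbf{Lemma.} \emph{Let $1-p<\lambda<1$. There is $C$, depending only on $\lambda-(1-p)$, such that with high probability the small-world network is $(\lambda,Ck^{-1/2})$-mixing, and is $(\lambda,0)$-mixing if $k\geq C\ln N$.}

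\medskip\noindent\emph{Proof.} We have $\mathbb{E}A=kK$ with $K=(1-p)R+pU$, where $R$ averages over the $k$ ring neighbors and $U$ over all other sites. The matrix $K$ is symmetric and stochastic, and its entries are at most $1/k$. Its norm on vectors of zero sum is at most $1-p+p/(N-1)$.

For $g,z\in\{\pm1\}^N$, the number $g^TAz$ is a sum of $Nk/2$ independent terms in $[-2,2]$. By Hoeffding's inequality it exceeds its mean by $4N\sqrt k$ with probability at most $e^{-4N}$. A union bound over the $4^N$ pairs and convexity give, with high probability,
\[
\sum_i|(Az)_i-k(Kz)_i|\leq4N\sqrt k\qquad\text{for all }z\in[-1,1]^N .
\]
Taking $z=1$ yields
\begin{equation}\label{tv}
\sum_i|\pi_i-1/N|\leq4k^{-1/2}.
\end{equation}
For $z\in[0,1]^N$ these two bounds give $\|Pz-Kz\|^2\leq\overline{|Pz-Kz|}\leq8k^{-1/2}$. By Eq. (\ref{tv}), the weighted and unweighted variances of such a vector differ by at most $4k^{-1/2}$. Hence $\sqrt{\Var Pz}\leq(1-p)\sqrt{\Var z}+Ck^{-1/4}$, and the Cauchy-Schwarz inequality gives the first claim.

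For the second claim, apply the Bernstein inequality to the centered adjacency matrices of the single links, with $B=2$ and $S=k$, and apply its scalar form to the degrees. For $k\geq C\ln N$, with high probability,
\begin{equation}\label{conc}
\|A/k-K\|+\max_i|k_i/k-1|=O\big(\sqrt{\ln N/k}\big).
\end{equation}
The symmetric matrix $A_{ij}/\sqrt{k_ik_j}$ has the spectrum of $P$ and lies within $O(\sqrt{\ln N/k})$ of $K$. Weyl's inequality completes the proof. $\square$

\section{Discontinuity of the transition to turbulence}

We say that the system has a \emph{gap with floor} $\omega$ if
\begin{equation}\label{gap}
\av{F}^2+\Delta^2\;\geq\;c\,\av{F}-C\,(\omega+1/T)
\end{equation}
for every initial condition and every window, with constants $c,C>0$ independent of $N$.

Suppose that $\omega=0$ and that $F_t\leq c'<c$ from some time on. Then Eq. (\ref{gap}) gives $(c-c')\sum_tF_t\leq C$, so $F_t$ eventually vanishes. Therefore
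\begin{equation}\label{dich}
\text{every orbit either becomes laminar or has }\Phi\geq c.
\end{equation}
The time average is constrained as well. If $\Delta\to0$ as $N,T\to\infty$, as it does when the fluctuations are only statistical, then every limit value of $\av F$ is at most $2C\omega/c$ or at least $c/2$. For $\omega=0$ this excludes a law $\av F\sim|\epsilon-\epsilon_c|^\beta$ with any $\beta>0$. The order of the two limits is immaterial, so long transients are covered too.

\medskip\noindent\textbf{Theorem 1.} \emph{Each of the following holds with high probability, simultaneously for all couplings in the stated range.}

(a) \emph{Let $I$ be a compact subset of $[1/4,1]\setminus\{1/2\}$. There is $p_0<1$ such that, for $p\geq p_0$, there is a gap on $I$ with floor $k^{-1/2}$, and with floor $0$ if $k\geq C\ln N$.}

(b) \emph{If $\epsilon_0p>1/2$, there is a gap on $[\epsilon_0,1]$ with floor $0$ if $k\geq C\ln N$, and with floor $e^{-k/C}$ for every sufficiently large fixed $k$.}

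(c) \emph{If $p=1$, $k$ is fixed and $\epsilon_0(1-6/k)>1/2$, there is a gap on $[\epsilon_0,1]$ with floor $0$.}

\emph{In} (a) \emph{and} (b) \emph{the constants do not depend on $k$.}

\medskip
We treat in turn strong coupling, weak coupling and fixed degree. Let $\sigma(x)$ be the indicator of $[0,1]$, and let
\[
v(x)=\max(1-x,0),\qquad q(x)=\max(1-f(x),0)
\]
be the depths below the laminar threshold before and after the local map. We write $\sigma_t,v_t,q_t$ for their values on $x_t$. Since $L$ is a stochastic matrix,
\begin{equation}\label{vq}
v_{t+1}\leq Lq_t .
\end{equation}

\medskip\noindent\textbf{Proposition 1.} \emph{Let $r>2$ and $\gamma=2/(r+1)$. On any $(\lambda,\eta)$-mixing network with $\Lambda<\gamma$,}
\begin{equation}\label{strong}
\av{\rho^2}\geq\frac{\rho_*}{4}\av{\rho}-C(\eta+1/T),\qquad \rho_*=\frac{\gamma^2-\Lambda^2}{1-\Lambda^2},
\end{equation}
\emph{where $C$ depends only on $r$. If $\eta=0$, every orbit either becomes laminar or has $\limsup\rho_t\geq\rho_*$.}

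\medskip\noindent\emph{Proof.} The local map satisfies
\begin{equation}\label{point}
s+q^2\leq v^2/\gamma^2,\qquad \sigma+2s\leq4v^2/\gamma^2 .
\end{equation}
For $x>1$ all terms vanish. On $[0,1]$ we have $f\leq rv$, that is, $s\leq 2v/\gamma-1$. This gives the second inequality, and also the first one where $q=0$. If $x\geq1-1/r$, then $s+q^2=r^2v^2-(r-1)v$. The first inequality then reduces to $(3r+1)v\leq4$, which holds because $v\leq1/r$. If $x\leq1/r$, then $s+q^2\leq s+q=v\leq v^2/\gamma^2$, because $v\geq1/2>\gamma^2$.

Put $Q_t=\|q_t\|^2\leq\rho_t$, $V_t=\|v_t\|^2$ and $E=\eta+1/T$. Averaging Eq. (\ref{point}) and using the sum rule, we get
\begin{equation}\label{low}
\gamma^2\av Q\leq\av V+O(E),\qquad \gamma^2\av\rho\leq4\av V+O(E).
\end{equation}
The vector $q_t$ is supported on the turbulent sites, so $\bar q_t^{\,2}\leq\rho_tQ_t$. As in the usual estimate for small sets on expanders \cite{HLW}, Eqs. (\ref{mix}) and (\ref{vq}) then give
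\begin{equation}\label{up}
\av V\leq\Lambda^2\av Q+(1-\Lambda^2)\av{\rho Q}+O(E).
\end{equation}
Together with the first bound in Eq. (\ref{low}), this yields
\begin{equation}\label{rq}
\rho_*\av Q\leq\av{\rho Q}+O(E).
\end{equation}
Multiplying Eq. (\ref{up}) by $\rho_*$ and inserting Eq. (\ref{rq}) gives $\rho_*\av V\leq\gamma^2\av{\rho Q}+O(E)$. The second bound in Eq. (\ref{low}) now gives Eq. (\ref{strong}).

If $\eta=0$ and $\limsup\rho_t<\rho_*$, then $\sum_tQ_t<\infty$ by Eq. (\ref{rq}). Equations (\ref{up}) and (\ref{low}) imply $\sum_t\rho_t<\infty$, so the orbit becomes laminar. $\square$

\medskip
For $k\gg\ln N$, the regime in which Watts and Strogatz set their model \cite{WS}, we can take $\Lambda=1-\epsilon p+o(1)$. The condition becomes $\epsilon p>(r-1)/(r+1)$. For $r=3$, every orbit that remains turbulent then satisfies
\begin{equation}\label{explicit}
\Phi\geq\frac{1/4-(1-\epsilon p)^2}{1-(1-\epsilon p)^2}-o(1).
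\end{equation}

For $\epsilon<1/2$ the turbulent episodes have to be followed one by one. Consider a site that has just crossed the threshold while its neighbors stay at level 1. Its orbit is $\xi_0=1$, $\xi_{t+1}=af(\xi_t)+\epsilon$, and
\begin{equation}\label{tele}
\sum_{t<\ell}s(\xi_t)=\xi_\ell-1-\epsilon\sum_{t<\ell}[1-f(\xi_t)].
\end{equation}
If $n$ is the first time with $f(\xi_n)>1$, the net contribution of the episode is
\begin{equation}\label{M}
M(\epsilon)=\sum_{t\leq n}s(\xi_t)=f(\xi_n)-1-\epsilon\sum_{t<n}[1-f(\xi_t)].
\end{equation}
We set $M=-\infty$ if there is no such $n$.

We claim that $M<0$ on $[1/4,1/2)$. For $1/3<\epsilon\leq1/2$ we have $n=1$ and $M=2\epsilon-1$. For $1/4\leq\epsilon\leq1/3$, the first three values of $f(\xi_t)$ are $0$, $3\epsilon$ and $3a(1-3\epsilon)$. None exceeds 1, so
\[
M\leq f(\xi_n)-1-9\epsilon^2a\leq1/2-9\epsilon^2a,
\]
which is negative for $\epsilon\geq0.28$. On $[0.25,0.28]$ the point $\xi_3=\epsilon+3a^2(1-3\epsilon)$ decreases with $\epsilon$ and lies in $(0.5,0.7)$. If $\xi_3<2/3$, then $n=3$ and $M=36\epsilon^3-72\epsilon^2+42\epsilon-7$. This polynomial increases on the interval and is below $-0.09$ at $0.28$. If $\xi_3\geq2/3$, then $\xi_4\in(0.9,1]$ and $f(\xi_4)<0.3$, so $M\leq1/2-9\epsilon^2a-0.7\epsilon<0$. This proves the claim.

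\medskip\noindent\textbf{Proposition 2.} \emph{Let $I\subset(0,1/2)$ be a compact set on which $M<0$. There are $\lambda,c,C>0$ such that, on any $(\lambda,\eta)$-mixing network and for all $\epsilon\in I$,}
\[
\av{\rho^2}\geq c\av\rho-C(\eta+1/T).
\]

\noindent\emph{Proof.} Write $y_t=f(x_t)$ and $h_t=Py_t$. In the first three steps we look at a single site, which obeys $x_{t+1}=af(x_t)+\epsilon h_t$ with $0\leq h_t\leq3/2$.

\emph{Long episodes.} Let $\delta\leq1/48$ and $c_1=(\min I)/48$. Suppose that the site is turbulent and $h_t\geq1-\delta$ at $\ell$ consecutive times. At these times
\[
s(x_t)=\frac{x_{t+1}-x_t}{a}+\frac\epsilon a(x_t-h_t)\leq\frac{x_{t+1}-x_t}{a}+\frac\epsilon a(\delta-v_t).
\]
Also $x_{t+1}\leq3v_t+3/4$, so $v_t+v_{t+1}\geq1/12$ and $\sum v_t\geq(\ell-1)/24$. It follows that
\begin{equation}\label{long}
\sum s(x_t)\leq4-c_1\ell .
\end{equation}
This is at most $-c_1\ell/2$ when $\ell\geq n_0=\lceil8/c_1\rceil$.

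\emph{Short episodes.} Let $\ell<n_0$. Suppose that $x_0,\dots,x_{\ell-1}\leq1<x_\ell$, that $x_0\geq1-\delta$, and that $|h_t-1|\leq\delta$ for $t<\ell$. We claim that $\sum_{t<\ell}s(x_t)\leq-c_2$ for suitable $\delta,c_2>0$ depending only on $I$.

Otherwise, take a sequence of counterexamples with $\delta,c_2\to0$, with $\ell$ fixed and with $\epsilon$ converging in $I$. Since $f$ is continuous on $[0,1]$, the limit is the orbit $\xi_t$, with $\xi_0,\dots,\xi_{\ell-1}\leq1\leq\xi_\ell$ and $\sum_{t<\ell}s(\xi_t)\geq0$. If $\xi_\ell>1$, this sum equals $M<0$. If $\xi_\ell=1$, it is at most $-\epsilon$ by Eq. (\ref{tele}), since $f(\xi_0)=0$ and $f(\xi_t)\leq1$ for $t<\ell$. Both cases are contradictory. We now fix $\delta$ and $c_2$.

\emph{Summation.} Call a time $t$ bad if $h_t<1-\delta$ or $|h_{t+1}-h_t|>\delta/n_0$. Let $B$ be the number of bad times in the window. Split the turbulent times of the window into maximal runs $[t_1,t_2]$. Call a run regular if it touches neither end of the window and $[t_1-1,t_2]$ contains no bad time. These enlarged intervals are disjoint, so at most $B+2$ runs are irregular.

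A laminar site can turn turbulent only if $h<1$. A regular run therefore has $1-\delta\leq h_{t_1-1}<1$ and $x_{t_1}\geq1-\delta$. If its length $\ell$ is below $n_0$, it also has $|h_t-1|\leq\delta$ throughout. By the previous two steps it contributes at most $-c_3\ell$, where $c_3=\min(c_1/2,c_2/n_0)$.

An irregular run with $j$ bad times splits into at most $j+1$ pieces that obey Eq. (\ref{long}). Since $s\leq1$, it contributes at most $6j+4-c_1\ell$. Over the whole window,
\begin{equation}\label{site}
\sum_ts(x_t)\leq-c_3\sum_t\sigma(x_t)+10B+8 .
\end{equation}

\emph{Bad times are rare.} Take $\lambda\leq1/2$, so that $1-\Lambda\geq\epsilon/2$. The constants in this step depend only on $I$. First, $1-h_t\leq Pq_t$, and
\[
\|Pq_t\|^2\leq\rho_t^2+\lambda^2(\rho_t+\eta).
\]
Next, $y_{t+1}=Ly_t+s_{t+1}$ with $|s|\leq\sigma$. Convexity and Eq. (\ref{mix}) give
\[
\Var y_{t+1}\leq\frac{\Var (Ly_t)}{\Lambda}+\frac{\rho_{t+1}}{1-\Lambda}
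\leq\Lambda\Big(\Var y_t+\frac94\eta\Big)+\frac{\rho_{t+1}}{1-\Lambda},
\]
so $\av{\Var y}\leq C(\av\rho+\eta+1/T)$. Since $\bar h_{t+1}-\bar h_t=\bar s_{t+1}$, we also have
\[
\|h_{t+1}-h_t\|^2\leq\rho_{t+1}^2+2\lambda^2\big(\Var y_t+\Var y_{t+1}+\tfrac92\eta\big).
\]
Chebyshev's inequality now bounds the weighted mean of $B$ over the sites:
\[
\bar B/T\leq C\big(\lambda^2\av\rho+\av{\rho^2}+\eta+1/T\big).
\]
Averaging Eq. (\ref{site}) over the sites and using the sum rule gives $c_3\av\rho\leq10\bar B/T+10/T$. For small $\lambda$ the term in $\lambda^2\av\rho$ is absorbed by the left side. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} For (a), choose $\lambda$ so small that one of the two propositions applies at each point of $I$. Put $p_0=1-\lambda/2$ and use the Lemma. For the first claim of (b), choose $\lambda>1-p$ with $\epsilon_0(1-\lambda)>1/2$, and use the Lemma and Proposition 1. To pass from $\rho$ to $F$, note that $|\rho_t-F_t|\leq4k^{-1/2}$ by Eq. (\ref{tv}), and that $F_t/2\leq\rho_t\leq2F_t$ for $k\geq C\ln N$ by Eq. (\ref{conc}).

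Now fix $k$, and let $J>1$ and $\theta\geq0$ satisfy
\[
2\kappa:=\epsilon(1-\theta-6J/k)-1/2>0 .
\]
A set of $j$ sites sends $kj/2$ links, and each is rewired into the set with probability at most $j/N$. By the Chernoff and union bounds, the probability that some set of size $j$ contains more than $Jj$ rewired links is at most
\[
\Big(\frac{eN}{j}\Big)^j\Big(\frac{ekj}{2JN}\Big)^{Jj}
=\Big[e\Big(\frac{ek}{2J}\Big)^J\Big(\frac jN\Big)^{J-1}\Big]^j .
\]
Define $\alpha$ so that the square bracket equals $1/2$ at $j=\alpha N$. The sum over $1\leq j\leq\alpha N$ tends to zero by dominated convergence. We may thus assume that no such set exists for $j\leq\alpha N$.

Let $A'$ be the adjacency matrix of the rewired links. For sets $S,S'$ of size at most $\alpha N/2$,
\[
1_{S'}^TA'1_S\leq J(|S\cup S'|+|S\cap S'|)=J(|S|+|S'|).
\]
If $F_t,F_{t+1}\leq\alpha/2$, integration over the level sets of $q_t$ gives
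\[
\sigma_{t+1}^TA'q_t\leq J\sum_i[q_t(i)+\sigma_{t+1}(i)].
\]
Let $\omega$ be the fraction of sites at which more than a fraction $\theta$ of the links are unrewired. A site has at most $k$ unrewired links, so
\[
\sigma_{t+1}^T(A-A')q_t\leq\theta\sum_ik_iq_t(i)+\omega Nk .
\]
Multiply Eq. (\ref{vq}) by $\pi_i\sigma_{t+1}(i)$, sum over $i$, and use $k_i\geq k/2$. With $a'=a+\epsilon\theta$ and $b=2\epsilon J/k$, we get at all times
\begin{equation}\label{sparse}
\bar v_{t+1}\leq(a'+b)\bar q_t+b\rho_{t+1}+\omega+4(F_t^2+F_{t+1}^2)/\alpha^2 .
\end{equation}
Indeed, the last term exceeds 1 whenever $F_t$ or $F_{t+1}$ exceeds $\alpha/2$.

On the other hand, $2\kappa=1/2-a'-3b$, and the local map satisfies
\[
v-(a'+b)q-b\sigma\geq\kappa\sigma+(1/2-b-\kappa)s .
\]
Both sides are piecewise linear on $[0,1]$, so it suffices to check the points $x=0,\frac13,\frac12,\frac23,1$. There the left side minus the right side equals $\frac12+b+\kappa$, $(1-b-\kappa)/3$, $0$, $(a'+b)/3$ and $0$, respectively. Averaging, and using Eq. (\ref{sparse}) and the sum rule, we obtain
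\[
\kappa\av F/2\leq\kappa\av\rho\leq8\av{F^2}/\alpha^2+\omega+O(1/T).
\]
This is Eq. (\ref{gap}), uniformly on $[\epsilon_0,1]$ because $\kappa$ increases with $\epsilon$.

For (c), take $\theta=0$ and $J$ close to 1. Then $\omega=0$. For (b), take $\theta$ slightly above $1-p$ and $J/k$ a small constant. Then $\alpha$ is bounded below for large $k$. The degree of a site and its number of unrewired links are sums of independent indicators, with means $k$ and $(1-p)k$. The Chernoff bound gives $\mathbb{E}\omega\leq2e^{-k/C}$. One link changes $\omega$ by $O(1/N)$, so $\omega\leq3e^{-k/C}$ with high probability, by the bounded differences inequality. $\square$

\medskip
Part (c) applies to every even $k\geq14$. For $k=20$, one of the degrees simulated in Ref. \cite{CT}, it covers $\epsilon>5/7$. The two propositions also apply to global coupling, which is $(0,0)$-mixing. They thus prove the gap observed in Ref. \cite{CP}, for $r=3$ and all $\epsilon\in[1/4,1]\setminus\{1/2\}$.

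\section{Sustained turbulence and the exceptional coupling}

Theorem 1 does not show that turbulence can survive from a set of initial conditions of positive measure, and it leaves out $\epsilon=1/2$, where $M$ vanishes. We address both points with states in which $n$ equal groups of sites follow one cycle with different phases. Such states are familiar from globally coupled maps \cite{Shimada} and, as splay states, from pulse-coupled oscillators \cite{Zillmer}. The work here consists in proving that they persist at every site of a disordered network for all times.

\medskip\noindent\textbf{Theorem 2.} \emph{For each $n\geq12$ there is an open interval $I_n\ni1/2$ and, for $\epsilon\in I_n$, there are points $X_j$ $(j\in\mathbb{Z}_n)$ and a width $u_*>0$ with the following property. Let $p\in[0,1]$, $\nu>0$ and $k\geq N^\nu$. Let $x_0(i)=X_{j_i}+u_i$, where the pairs $(j_i,u_i)$ are identically distributed and independent of each other and of the network. Assume that $j_i$ is uniform, $|u_i|\leq u_*$ and $\mathbb{E}(u_i|j_i)=0$. Then, with high probability, for all $i$ and all $t\geq0$, site $i$ is turbulent at time $t$ exactly when $j_i+t\equiv0$ or $1$ modulo $n$. In particular, $F_t=2/n+o(1)$ uniformly in $t$.}

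\medskip\noindent\emph{Proof.} We first solve
\begin{equation}\label{cycle}
X_{j+1}=af(X_j)+\epsilon h,\qquad h=\frac1n\sum_jf(X_j).
\end{equation}
At $\epsilon=1/2$, put $d=1/(6\cdot2^n-2)$ and
\[
h=1-7d,\qquad X_0=1-d,\qquad X_1=\tfrac12-2d,\qquad X_j=h+6d\,2^{n-j}>1\quad(2\leq j<n).
\]
The first equation in Eq. (\ref{cycle}) follows by substitution. The second follows by summing the first, because $s(X_0)+s(X_1)=0$. Each $X_j$ is interior to a linear branch of $f$. The slopes $m_j$ are $m_0=-3$, $m_1=3$, and $m_j=1$ otherwise.

The response of the mean field after $\tau\geq1$ steps is
\[
w_\tau=\frac{\epsilon a^{\tau-1}}{n}\sum_jm_jm_{j-1}\cdots m_{j-\tau+1},\qquad w_{\tau+n}=-9a^nw_\tau .
\]
For $\tau<n$, there are $\tau-1$ products equal to $-9$, one equal to $3$, one equal to $-3$, and $n-\tau-1$ equal to $1$. At $\epsilon=1/2$ this gives $w_\tau=2^{-\tau}(n+8-10\tau)/n$, while $w_n=-9\cdot2^{-n}$. Since $|n+8-10\tau|\leq n-12+10|\tau-2|$ and $\sum_{\tau\geq1}2^{-\tau}|\tau-2|=1$, we find
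\begin{equation}\label{gain}
G:=\sum_{\tau\geq1}|w_\tau|\leq\frac{1-2/n+9\cdot2^{-n}}{1-9\cdot2^{-n}}<1 .
\end{equation}
On the given branches, Eq. (\ref{cycle}) is a linear system. Its homogeneous version implies $h=h\sum_\tau w_\tau$, hence $h=0$, and then $X_j=0$ because $9a^n<1$. The system is therefore nonsingular. Its solution continues to an interval $I_n$ on which the branches are unchanged, $G<1$, and $\mu:=9^{1/n}a<1$.

We now turn to the network. Let $x^*_t(i)=X_{j_i+t}$ and $z_t=x_t-x_t^*$, and let $D_t$ be the diagonal matrix with entries $m_{j_i+t}$. As long as every site stays on the branch of $x_t^*$,
\begin{equation}\label{lin}
z_{t+1}=aD_tz_t+\epsilon\phi_t,\qquad \phi_t=Pf(x_t^*)-h+PD_tz_t .
\end{equation}
It suffices to show that the solution of this affine system stays uniformly small. Put $W_{t,\tau}=\epsilon a^{\tau-1}D_t\cdots D_{t-\tau+1}$. Iteration gives
\begin{equation}\label{duh}
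D_tz_t=a^tD_t\cdots D_0z_0+\chi_t,\qquad \phi_t=\psi_t+P\chi_t,
\end{equation}
where
\[
\chi_t=\sum_{\tau=1}^tW_{t,\tau}\phi_{t-\tau},\qquad \psi_t=P\big[f(x_t^*)-h+a^tD_t\cdots D_0z_0\big].
\]
Write $W_{t,\tau}=w_\tau+Z_{t,\tau}$. The diagonal entries of $Z_{t,\tau}$ are independent, centered and $O(\mu^\tau)$. Using Eq. (\ref{duh}) twice,
\begin{equation}\label{rec}
\phi_t=\psi_t+\sum_{\tau=1}^t\big[w_\tau P\phi_{t-\tau}+PZ_{t,\tau}\psi_{t-\tau}+PZ_{t,\tau}P\chi_{t-\tau}\big].
\end{equation}

Let $\zeta=N^{-\nu/3}$. Denote by $|z|_\ell=(N^{-1}\sum_i|z_i|^\ell)^{1/\ell}$ the unweighted norms, and use the same symbol for the operator norms. We claim that with high probability, for all $t$ and $\tau$,
\begin{equation}\label{small}
|\psi_t|_\infty\leq C\zeta,\qquad |PZ_{t,\tau}P|_2\leq C\mu^\tau\zeta .
\end{equation}
By periodicity, and up to powers of the scalar $-9a^n$, only $2n$ random vectors and $n^2$ random matrices occur here. It is thus enough to bound each of them.

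The number of rewired links joining two given sites is dominated by a binomial variable of mean at most 1. With high probability it is below $\ln N$ for all pairs, and then $\sum_jP_{ij}^2\leq C\ln N/k$. The vectors in the bracket defining $\psi_t$ have independent, centered, bounded entries. Hoeffding's inequality and a union bound give $|\psi_t|_\infty\leq C\ln N/\sqrt k$, which proves the first bound.

For the second, Eq. (\ref{conc}) gives $|P-K|_2\leq C\zeta$. Moreover $KZK=\sum_iZ_{ii}K_iK_i^T$, where the columns $K_i$ of $K$ have squared Euclidean length at most $1/k$. The Bernstein inequality with $B,S=O(1/k)$ completes the proof of Eq. (\ref{small}).

Fix $\ell>\max(2,3/\nu)$. We have $|P|_\infty=1$ and $|PZ_{t,\tau}P|_\infty\leq C\mu^\tau$. Riesz-Thorin interpolation then gives $|P|_\ell\leq1+o(1)$ and $|PZ_{t,\tau}P|_\ell\leq C\mu^\tau\zeta^{2/\ell}$. Also $|\chi_t|_\ell\leq C\max_{t'<t}|\phi_{t'}|_\ell$. Equation (\ref{rec}) therefore implies
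\[
|\phi_t|_\ell\leq C\zeta+[G+o(1)]\max_{t'<t}|\phi_{t'}|_\ell .
\]
Since $G<1$, induction gives $|\phi_t|_\ell\leq C\zeta$ for all $t$. Hence $|\phi_t|_\infty\leq CN^{1/\ell}\zeta=o(1)$, and Eq. (\ref{duh}) gives $|z_t|_\infty\leq Cu_*+o(1)$. The constant in front of $u_*$ depends only on $n$ and $\epsilon$. For small $u_*$, no site ever leaves its branch. $\square$

\medskip
The proof is unchanged if an arbitrary vector with entries $O(\zeta)$ is added to $x_0$, since this changes $\psi_t$ by $O(\zeta)$.

At $\epsilon=1/2$ every $n\geq12$ is allowed. Arbitrarily small turbulent fractions are then sustained with $\Delta\to0$, for every $p$, and Eq. (\ref{gap}) with a vanishing floor fails for every $c>0$. The exclusion of $\epsilon=1/2$ in Theorem 1 is thus necessary. The case $p=1$ shows that the constant in the condition $\epsilon p>1/2$ cannot be lowered. It also shows that the lack of spatial structure, to which the first order transition was attributed in Refs. \cite{CP,CT}, does not by itself produce a gap.

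The two theorems together give an example of a discontinuous onset. Take $n=12$ and $\epsilon_1\in I_{12}$ slightly below $1/2$. Put $X'_2=1-X_2/3$ and $X'_j=X_j$ otherwise, so that $f(X'_j)=f(X_j)$. Let $h'$ be the mean of the $X'_j$. To within $10^{-3}$,
\[
X'_0=1,\qquad X'_1=\tfrac12,\qquad X'_2=\tfrac7{12},\qquad 1\leq X'_j\leq\tfrac98\quad(j\geq3),\qquad h'=\tfrac{17}{18}.
\]
The points $Y_j=(X'_j-\epsilon_1h')/[3(1-\epsilon_1)]$ then lie in $(0,1/2)$, and the mean of $f(Y_j)$ is $h'$. Start from the fully turbulent state $x_0(i)=Y_{j_i}+u_i$, with $u_i$ uniform on a small symmetric interval, and let $k\geq N^\nu$. By Hoeffding's inequality as above, at coupling $\epsilon$,
\[
x_1(i)=h'+\frac{1-\epsilon}{1-\epsilon_1}(X'_{j_i}-h')+3(1-\epsilon)u_i+O(\zeta).
\]

At $\epsilon=2/5$, groups 1 and 2 land near $0.41$ and $0.51$, and all other groups land above 1. Thus $f(x_1)>1$ everywhere, and the network is laminar at $t=2$. At $\epsilon=\epsilon_1$, the state $x_2(i)$ equals $X_{j_i+1}$ plus a small, conditionally centered term and an error $O(\zeta)$. Theorem 2 gives $\Phi=1/6+o(1)$. For $p$ close to 1, Theorem 1(a) applies on $[2/5,\epsilon_1]$. With the network and the initial condition held fixed, $\Phi$ therefore passes from $0$ to about $1/6$ as $\epsilon$ grows, and takes no value in $(0,c)$.

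\section{Conclusions}

The first order character of the transition on strongly rewired networks, observed numerically by Cosenza and Tucci, follows at large degree from a sum rule and the mixing of the network. The resulting gap holds for every initial condition. It covers the explicit region $\epsilon p>1/2$, where Eq. (\ref{explicit}) bounds its size, and for $p$ near 1 it covers every $\epsilon\geq1/4$ except $1/2$. At that coupling an isolated turbulent episode leaves the mean state unchanged, and the gap closes.

Several questions remain open. Our bounds do not reach $k=10$, so they do not test the value $p_c\approx0.55$ or the linear law for $\beta$ reported in Ref. \cite{CT}. We have not proved that the transition is continuous at small $p$. At fixed $k$, our estimates say nothing about turbulent fractions below the floor. Equation (\ref{gap}) also allows a small time average made of rare macroscopic bursts. Finally, the initial distributions of Sec. IV were designed for the purpose, and their pattern of turbulent sites is periodic in time. Survival from uniformly distributed initial states is still unproved.

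\end{document}
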